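\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}

\newcommand{\ind}{\mathrm{ind}\,}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wG}{\widetilde\Gamma}
\def\k{\Bbbk}

\title{Well-behaved functors without coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a perfect field of characteristic different from two, every
Auslander-Reiten component of a finite-dimensional algebra receives a
well-behaved functor from its own mesh category. No covering is needed,
and both conditions on the field are necessary. Over a perfect field of
characteristic two, a finite cyclic covering always suffices. As an
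application, generalized standard components are standard over perfect
fields of characteristic different from two.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite-dimensional algebra over a field $\k$, let $\Gamma$ be
a component of its Auslander-Reiten quiver, and let $\ind\Gamma$ be the
corresponding full subcategory of $\mathrm{mod}\,A$. The mesh category
$\k(\Gamma)$ of Igusa and Todorov \cite{IT2} is generated by the division
algebras $\kappa_X=\End_A(X)/\rad(X,X)$ and the bimodules
$M(X,Y)=\rad(X,Y)/\rad^2(X,Y)$. It has one relation for each almost split
sequence. Each relation, taken alone, is satisfied by suitable irreducible
morphisms. The problem is to satisfy all of them with a single choice.

More generally, let $\pi\colon\wG\to\Gamma$ be a covering of translation
quivers, with the induced modulation. A $\k$-linear functor
$F\colon\k(\wG)\to\ind\Gamma$ is \emph{well-behaved} if it agrees with
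$\pi$ on objects and restricts to sections of the surjections
$\End_A(\pi x)\to\kappa_x$ and $\rad(\pi x,\pi y)\to M(x,y)$. Such functors
go back to Riedtmann \cite{Ri1} and to Bongartz and Gabriel \cite{BG}.
Chaio, Le Meur and Trepode \cite{CLT} proved that one exists when $\k$ is
perfect and $\wG$ is \emph{with length}, meaning that parallel paths have
equal lengths. If $\Gamma$ has an oriented cycle, this requires a covering
with infinitely many sheets.

The case $\wG=\Gamma$ was studied by Chust and Coelho \cite{CC} over
algebraically closed fields. They call $\Gamma$ \emph{mesh-comparable} when
the functor exists. Their examples include components with length,
components $\Z\Delta$ with $\Delta$ a tree, and standard components, and
they point out that some components are not mesh-comparable. Here $\Gamma$
is \emph{standard} if $\k(\Gamma)\simeq\ind\Gamma$. Finite components are
standard over algebraically closed fields of characteristic different from
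two, by the work of Bautista, Gabriel, Roiter and Salmer\'on on
multiplicative bases \cite{BGRS}. The main result below removes the
covering for all components, and determines the fields over which this can
be done.

\begin{Thm}\label{thm1}
The following conditions on a field $\k$ are equivalent.
\begin{enumerate}[(i)]
\item For every finite-dimensional $\k$-algebra and each of its
Auslander-Reiten components $\Gamma$, there is a well-behaved functor
$\k(\Gamma)\to\ind\Gamma$.
\item $\k$ is perfect and $\mathrm{char}\,\k\neq2$.
\end{enumerate}
\end{Thm}

Under (ii), composition with $\k(\wG)\to\k(\Gamma)$ gives a well-behaved
functor on every covering. The hypothesis on length can be weakened in
characteristic two as well. A \emph{periodic component} of a translation
quiver is a connected component of its translation subquiver of
$\tau$-periodic vertices.

\begin{Thm}\label{thm2}
Let $\Gamma$ be an Auslander-Reiten component of a finite-dimensional
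algebra over a perfect field $\k$.
\begin{enumerate}[(a)]
\item If $\wG\to\Gamma$ is a covering and $\wG$ has no finite periodic
component, then there is a well-behaved functor $\k(\wG)\to\ind\Gamma$.
\item There is such a functor on a finite cyclic covering of $\Gamma$ whose
degree is a power of two.
\end{enumerate}
\end{Thm}

A quiver with length has no periodic vertex, so (a) contains the existence
theorem of \cite{CLT}. The least possible degree in (b), in characteristic
two, is not determined here.

Recall that $\Gamma$ is \emph{generalized standard} if
$\rad^\infty=\bigcap_n\rad^n$ vanishes on $\ind\Gamma$. Standard components
have this property \cite{Li2}. Theorem~\ref{thm1} gives the converse over
perfect fields of characteristic different from two. This extends the
standardness theorem of \cite{BGRS} to infinite components and to perfect
fields, by a proof which does not use multiplicative bases.

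The proof starts from arbitrary irreducible morphisms and corrects them. In
each finite power of the radical the obstruction is a second cohomology
class, as usual in deformation theory; compare the deformed preprojective
algebras of \cite{BES}. These classes are detected by twisted traces on
preprojective algebras of Dynkin type. The untwisted traces are known from
\cite{MOV,Sch}. Some of them are nonzero in characteristics $3$ and $5$,
but the periodic components which would carry them turn out not to occur in
module categories. Errors in $\rad^\infty$ need a separate argument, which
borrows Liu's analysis of semi-stable components \cite{Li1}.

Section~\ref{s:prel} collects preliminaries. Section~\ref{s:shape}
describes a component outside a finite set. Section~\ref{s:E} excludes
certain periodic components of type $E$. Section~\ref{s:tr} studies the
traces. Section~\ref{s:wb} proves the two theorems, and
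Section~\ref{s:app} gives the applications.

From now on $\k$ is perfect unless stated otherwise. As in \cite{CLT}, $fg$
means $f$ followed by $g$. The length of a module $X$ is $\ell(X)$. For
vertices $x,y$ of a covering, $\rad^n(x,y)$ stands for
$\rad^n(\pi x,\pi y)$, and similarly for other ideals. Coverings need not
be connected.

\section{Preliminaries}\label{s:prel}

\subsection{Reminder on the radical and on coverings}\label{ss:rem}

See \cite{ARS} for Auslander-Reiten theory. If $f\colon X\to E$ is left
minimal almost split, then
\begin{equation}\label{eq:div}
\rad^{n+1}(X,-)=f\cdot\rad^n(E,-)\quad\text{and}\quad
\rad^\infty(X,-)=f\cdot\rad^\infty(E,-),
\end{equation}
and dually. A composition of irreducible morphisms along a sectional path
of length $n$ is not in $\rad^{n+1}$ \cite[13.3]{IT1}. Since morphism spaces
are finite-dimensional, \emph{the sectional paths between two given
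vertices have bounded length}.

Mesh categories are graded by path length. Put
$\mathcal G_n=\rad^n/\rad^{n+1}$. The second main theorem of \cite{CLT}
states that any well-behaved functor induces bijections
$\bigoplus_{\pi y=Y}\k(\wG)_n(x,y)\to\mathcal G_n(\pi x,Y)$. It therefore
induces bijections
\begin{equation}\label{eq:cov}
\bigoplus_{\pi y=Y}\k(\wG)(x,y)\longrightarrow
\Hom_A(\pi x,Y)/\rad^\infty(\pi x,Y).
\end{equation}

For $N\geqslant0$, let $\Gamma^{(N)}$ be the covering with vertex set
$\Gamma\times\Z/N\Z$, with an arrow $(X,i)\to(Y,i+1)$ for each arrow
$X\to Y$, and with $\tau(X,i)=(\tau X,i-2)$. The covering $\Gamma^{(0)}$ is
with length, so it has a well-behaved functor by \cite{CLT}. In particular
the canonical maps $\k(\Gamma)_n(X,Y)\to\mathcal G_n(X,Y)$ are bijective.

The following fact will be called \emph{linear compactness}. Let $\partial$
be a linear map between products of finite-dimensional spaces, such that
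each coordinate of $\partial\delta$ depends on finitely many coordinates of
$\delta$. Then $\partial$ is the transpose of a map between direct sums.
Hence $d$ lies in its image if and only if every finitely supported linear
form vanishing on the image vanishes on $d$. Equivalently, every finite
subsystem of $\partial\delta=d$ is solvable.

\subsection{Liftings and their defects}\label{ss:lift}

Let $z\in\wG$ be non-projective. The mesh relation at $z$ is
\[
\gamma_z=\sum_{y\to z}\sum_iu_i^*u_i ,
\]
where $(u_i)$ is a basis of $M(y,z)$ over $\kappa_y$ and $(u_i^*)$ is the
dual basis of $M(\tau z,y)$ for the pairing of the modulation
\cite[1.4]{CLT}. Let $\tau_*\colon\kappa_z\to\kappa_{\tau z}$ be the
isomorphism of the modulation. The pairing is balanced over $\kappa_z$, so
for $a\in\kappa_z$ there are $c_{ij}\in\kappa_y$ with
\begin{equation}\label{eq:bal}
u_ia=\sum_jc_{ij}u_j\quad\text{and}\quad\tau_*(a)u_j^*=\sum_iu_i^*c_{ij}.
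\end{equation}
For a $\kappa_{\tau z}$-$\kappa_z$-bimodule $N$, put
$N^c=\{v\in N\mid\tau_*(a)v=va\text{ for all }a\}$. By \eqref{eq:bal},
$N^c$ is the space of bimodule maps $\gamma_z\kappa_z\to N$. All the
algebras $\kappa_x\otimes_\k\kappa_y^{\rm op}$ are semisimple, because $\k$
is perfect. In particular $N\mapsto N^c$ is exact.

Using the Wedderburn-Malcev theorem, fix an algebra section
$\kappa_X\subseteq\End_A(X)$ for each $X\in\Gamma$. A \emph{lifting} on
$\wG$ is a family $F$ of bimodule sections $M(x,y)\to\rad(x,y)$, one for
each arrow. Liftings exist by semisimplicity. The \emph{defect} of $F$ at
$z$ is
\[
F(\gamma_z)=\sum F(u_i^*)F(u_i)\in\rad^3(\tau z,z)^c .
\]
It lies in $\rad^3$ because $\gamma_z$ is represented by an almost split
sequence \cite[1.4]{CLT}. A lifting whose defects all vanish defines a
well-behaved functor.

A \emph{correction} is a family $\delta$ of bimodule maps
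$M(x,y)\to\rad^2(x,y)$. Then $F-\delta$ is a lifting, and
\begin{equation}\label{eq:corr}
\begin{gathered}
(F-\delta)(\gamma_z)=F(\gamma_z)-(\partial\delta)_z
+\sum\delta(u_i^*)\delta(u_i),\\
\text{where}\quad(\partial\delta)_z=
\sum\bigl(\delta(u_i^*)F(u_i)+F(u_i^*)\delta(u_i)\bigr).
\end{gathered}
\end{equation}

\begin{lem}
Let $N_y\subseteq\rad^2(\tau z,y)$, for each arrow $y\to z$, and
$N'\subseteq\rad(\tau z,z)$ be subbimodules. Let
$d\in(N'+\sum_yN_y\cdot F(M(y,z)))^c$. There are bimodule maps
$\delta\colon M(\tau z,y)\to N_y$ such that
$d\equiv\sum\delta(u_i^*)F(u_i)$ modulo $N'$. The symmetric statement holds
for the arrows $y\to z$.
\end{lem}

\begin{proof}
By exactness, $d$ comes from an element of
$N'^c\oplus\bigoplus_y(N_y\otimes_{\kappa_y}M(y,z))^c$. Write its component
at $y$ as $\sum v_i\otimes u_i$. Then $\tau_*(a)v_j=\sum_iv_ic_{ij}$. By
\eqref{eq:bal}, the right $\kappa_y$-linear map $u_i^*\mapsto v_i$ is a
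bimodule map. For the symmetric statement, use $\sum u_i^*\otimes v_i$ and
$u_i\mapsto v_i$.
\end{proof}

\subsection{Periodic components}\label{ss:per}

A vertex $x$ is \emph{left stable} if $\tau^nx$ exists for all
$n\geqslant0$. A \emph{left stable component} is a class of left stable
vertices under the equivalence relation generated by $\tau$ and by the
arrows between them. Right stable components are defined dually. A left
stable component other than $\Gamma$ contains a neighbour of some
$\tau^{-j}P$ with $P$ projective, hence a neighbour of $P$. So $\Gamma$ has
finitely many left stable components, and likewise finitely many right
stable ones.

By local finiteness, a non-periodic neighbour of a periodic vertex is
neither left nor right stable. There are finitely many such vertices.
Periodic components are thus both left and right stable components. By
\cite{HPR,Ri1}, a periodic component is either finite of Dynkin tree class,
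or a stable tube $\Z A_\infty/\langle\tau^r\rangle$ with trivial valuation.

Assume in the rest of this subsection that $\k$ is algebraically closed.
Valuations are then symmetric. So a periodic component has trivial
valuation and has the form $\Z\Delta/G$, where $\Delta$ is $A_m$, $D_m$,
$E_6$, $E_7$, $E_8$ or $A_\infty$, and $G\neq1$ acts freely. Give the
vertices of $\Z\Delta$ integer \emph{coordinates}, increasing by $1$ along
arrows and by $2$ under $\tau^{-1}$. An automorphism adds a constant to all
coordinates, called its \emph{shift}. An automorphism of shift $0$ preserves
the two-colouring of $\Delta$, so it fixes a vertex. Hence the shift embeds
$G$ in $\Z$.

\begin{lem}
Suppose that $\k$ is algebraically closed. After rescaling the $\gamma_z$,
there are bases of the spaces $M(x,y)$, and bijections $\sigma$ from the
basis of $M(y,z)$ to that of $M(\tau z,y)$, such that
$\gamma_z=\sum_\alpha\sigma(\alpha)\alpha$. Thus $\k(\Gamma)$ is the
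classical mesh category.
\end{lem}

\begin{proof}
Consider a periodic component $\Z\Delta/\langle g\rangle$. The part of
$\gamma_z$ inside it is $\sum c_\alpha\sigma(\alpha)\alpha$ with
$c_\alpha\in\k^*$. On the arrows of $\Z\Delta$ choose scalars $s(\alpha)$
with $c_\alpha s(\sigma\alpha)s(\alpha)=1$, one $\sigma$-orbit at a time.
The function $\chi=(s\circ g)/s$ satisfies
$\chi(\sigma\alpha)\chi(\alpha)=1$. Since $\Delta$ is a tree, there is a
function $\mu$ on vertices with $\chi(x\to y)=\mu(y)/\mu(x)$. Since the
orbits of $g$ are infinite, $\mu=(\nu\circ g)/\nu$ for some $\nu$. Then
$s'(x\to y)=s(x\to y)\nu(x)/\nu(y)$ is $g$-invariant, and
$c_\alpha s'(\sigma\alpha)s'(\alpha)$ depends only on the target of
$\alpha$. Replacing $\alpha$ by $\alpha/s'(\alpha)$ and rescaling
$\gamma_z$ settles the periodic components. The other $\sigma$-orbits of
arrows are not periodic. On each of them, choose one basis and take
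successive dual bases.
\end{proof}

Over an algebraically closed field, these basis elements will be regarded
as the arrows of $\Gamma$, and $\tau\alpha$ means $\sigma^2\alpha$.

\subsection{Extension of scalars}\label{ss:ext}

Write $\overline X=X\otimes_\k\overline\k$, with $\overline\k$ an algebraic
closure. The following facts are well known; see \cite{Ka}. Since $\k$ is
perfect, $\rad$ commutes with this extension. In particular non-isomorphic
indecomposables acquire no common summand. Every finite-dimensional
$\overline A$-module is defined over a finite separable extension of $\k$,
so it is a summand of some $\overline X$. Extending the sequence
\[
0\to\Hom_A(-,\tau Z)\to\Hom_A(-,E)\to\rad(-,Z)\to0
\]
therefore shows that an almost split sequence becomes a direct sum of
almost split sequences. Minimal almost split morphisms behave in the same
way. By \eqref{eq:div}, each $\rad^n$ commutes with the extension.

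The indecomposable summands of the $\overline X$, for $X\in\Gamma$, form a
finite union $\Gamma'$ of components. Given a covering $\wG$, the pairs
$(x,X')$ with $X'$ an indecomposable summand of $\overline{\pi x}$ form a
covering $\wG'$ of $\Gamma'$. The projection $\wG'\to\wG$ has finite fibres
and commutes with $\tau$, and every arrow at $x$ lifts to an arrow at
$(x,X')$. So it maps a periodic component onto a periodic component. Hence,
if $\wG$ has no finite periodic component, neither has $\wG'$.

\section{A component outside a finite set}\label{s:shape}

\subsection{Left stable components}\label{ss:left}

Call a non-periodic left stable component \emph{cyclic} if it contains a
path of positive length from some $x$ to $\tau^ax$ with $a\geqslant0$. The
following lemma is essentially in \cite{Li1}. It is proved here in the form
needed.

\begin{lem}
Let $D$ be a non-periodic left stable component of $\Gamma$.
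\begin{enumerate}[(a)]
\item Suppose that $D$ is not cyclic, and let $x,y\in D$. For the paths in
$D$ from $x$ to a vertex $\tau^iy$ with $i\geqslant0$, both $i$ and the
length are bounded.
\item Suppose that $D$ is cyclic. Then there are $a,s\geqslant1$ and a path
$x_0\to x_1\to\cdots$ with $x_{j+s}=\tau^ax_j$, such that
$x_0,\ldots,x_{s-1}$ represent the distinct $\tau$-orbits of $D$. For all
but finitely many vertices $\tau^ix_j$ ($i\geqslant0$, $j\geqslant1$), the
almost split sequence ending there has middle term
$\tau^ix_{j-1}\oplus\tau^{i+1}x_{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
If a path in $D$ contains a hook $\tau z\to u\to z$, one can delete the hook
and apply $\tau$ to the part of the path which starts at $z$. So a path of
length $L$ from $x$ to $v$ yields a sectional path of length $L-2c$ from
$x$ to $\tau^cv$, for some $c\geqslant0$.

(a) An arrow $u\to v$ in $D$ gives an arrow $\tau v\to u$. By
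connectedness, there is a path in $D$ from $\tau^my$ to $\tau^{m'}x$ for
some $m,m'\geqslant0$. A path from $x$ to $\tau^{i+c}y$ with $i+c>m$ would
then make $D$ cyclic. So $i+c\leqslant m$. The bound on sectional paths in
\ref{ss:rem} now bounds $L$.

(b) Among all paths $x_0\to\cdots\to x_s=\tau^ax_0$ in $D$ with
$s\geqslant1$ and $a\geqslant0$, choose one with $s$ minimal. Extend it by
$x_{j+s}=\tau^ax_j$. The infinite path is sectional. Indeed, a hook would
contradict minimality if $s\geqslant3$, and would give a periodic vertex if
$s\leqslant2$. By \ref{ss:rem} it follows that $a\geqslant1$. Let
$0\leqslant j<j'<s$ and $b\geqslant0$. Minimality excludes
$x_{j'}=\tau^bx_j$. It also excludes $x_j=\tau^bx_{j'}$, which would give
$x_{j+s}=\tau^{a+b}x_{j'}$. So the $s$ orbits are distinct.

Let $e(i,j)\geqslant0$ be the length of a complement of
$\tau^ix_{j-1}\oplus\tau^{i+1}x_{j+1}$ in the middle term of the sequence
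ending at $\tau^ix_j$. Put $d(i,j)=\ell(\tau^ix_{j+1})-\ell(\tau^ix_j)$.
Additivity gives $d(i,j-1)=d(i+1,j)+e(i,j)$. Hence
\[
d(0,j+a+s)=d(a,j+a)=d(0,j)-\sum_{i=0}^{a-1}e(i,i+j+1).
\]
So $d(0,-)$ is non-increasing on each residue class modulo $a+s$. Its
partial sums $\ell(x_j)-\ell(x_0)$ are bounded below, so it cannot tend to
$-\infty$ on any class. It is therefore eventually constant on each class,
and $e(i,j)=0$ for $0\leqslant i<a$ and large $j$. This proves the
statement on middle terms. It follows that each left stable neighbour of
the $s$ orbits lies in one of them, so they exhaust $D$.
\end{proof}

\subsection{A partition of the vertices}\label{ss:part}

\begin{prop}
There is a partition $K\sqcup T\sqcup U$ of the vertices of $\Gamma$, with
$K$ finite and no arrow between $T$ and $U$, such that the following hold.
\begin{enumerate}[(a)]
\item The paths in $U$ between two given vertices have bounded length.
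\item There is a map $h\colon T\to\mathbb N$ such that each $x\in T$ is the
first term of an almost split sequence with middle term $x^+\oplus x^-$,
where $x^+\in T$ and $h(x^+)>h(x)$. Moreover either $x^-\in K$, or else
$x^-\in T$, $h(x^-)<h(x)$ and $(x^-)^+=\tau^{-1}x$.
\end{enumerate}
\end{prop}

\begin{proof}
On a periodic component which is a stable tube, let $h$ be the
quasi-length. On a cyclic left stable component, in the notation of
\ref{ss:left}, put
\[
h(\tau^ix_j)=si+aj,\qquad(\tau^ix_j)^+=\tau^ix_{j+1},\qquad
(\tau^ix_j)^-=\tau^{i-1}x_{j-1}.
\]
Dually, a cyclic right stable component has a path $\cdots\to x_1\to x_0$
with $x_{j+s}=\tau^{-a}x_j$. There put
\[
h(\tau^{-i}x_j)=si+aj,\qquad(\tau^{-i}x_j)^+=\tau^{-i-1}x_{j+1},\qquad
(\tau^{-i}x_j)^-=\tau^{-i}x_{j-1}.
\]
Let $T$ be the union of the sets $\{h>h_0\}$ in these finitely many
components. For large $h_0$ these sets are disjoint, and $T$ has finitely
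many neighbours outside $T$. Then (b) holds as soon as $K$ contains those
neighbours.

Call a non-periodic $\tau$-orbit \emph{special} if it contains a projective
or an injective, or lies in a cyclic left or right stable component. Call
the other non-periodic orbits, and their vertices, \emph{ordinary}. There
are finitely many special orbits. Fix a base vertex in each. A \emph{left
vertex} is a vertex $\tau^jq$, with $j\geqslant1$ and $q$ a base vertex in a
non-cyclic left stable component. A \emph{right vertex} $\tau^{-i}p$ is
defined dually. Outside $T$, all but finitely many vertices are left, right
or ordinary. Put the exceptions in $K$, together with the neighbours of $T$
outside $T$.

Consider a path from a right vertex $\tau^{-i}p$ to a left vertex $\tau^jq$
whose inner vertices are ordinary. Applying $\tau^i$ gives a path
$p\to v\to\cdots\to\tau^{i+j}q$. From $v$ onwards it lies in the left
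stable component of $q$. There are finitely many choices of $p,q,v$, so
$i+j$ is bounded by \ref{ss:left}(a). Add the finitely many starting
vertices of such paths to $K$, and let $U$ be the complement of $K\cup T$.

On a path in $U$ from $x$ to $y$, no left vertex now follows a right vertex.
If there is no right vertex, \ref{ss:left}(a) bounds the length. Otherwise
let $u$ be the first right vertex. The part from $u$ to $y$ lies in a
non-cyclic right stable component. By the dual of \ref{ss:left}(a), its
length is bounded and there are finitely many choices of $u$. The part
before $u$ lies in a non-cyclic left stable component and has finitely many
possible ends. Its length is therefore bounded too.
\end{proof}

\section{Periodic components of type $E$}\label{s:E}

In this section $\k$ is algebraically closed, of any characteristic. The aim
is the following result. The use of length inequalities is in the spirit of
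\cite{BB,HPR}.

\begin{prop}
Let $C=\Z\Delta/G$ be a periodic component of $\Gamma$. If $\Delta$ is $E_6$
or $E_7$, then $\tau^2\notin G$. If $\Delta=E_8$, then $\tau^8\notin G$.
\end{prop}

\subsection{Chains}\label{ss:chains}

By \ref{ss:per}, the $\sigma$-orbit of an arrow leaving $C$ is a finite path
\[
X_0\to M_0\to X_1\to M_1\to\cdots\to M_c\to X_{c+1},
\]
with $X_t\in C$, $M_t\notin C$, $M_0$ projective and $M_c$ injective. A
\emph{chain} is such an orbit together with lifts $x_t=\tau^{-t}x_0$ of the
$X_t$ to $\Z\Delta$. The chain \emph{begins} at $x_0$ and \emph{ends} at
$x_c$. For $0\leqslant t\leqslant c$ it puts the \emph{weight}
$m_t=\ell(M_t)$ on $x_t$. Set $m_t=0$ for the other values of $t$. The group
$G$ permutes the chains.

Let $w(x)$ be the total weight put on $x$ by all chains, and regard $\ell$
as a function on $\Z\Delta$. Then
\begin{equation}\label{eq:mesh}
\ell(x)+\ell(\tau^{-1}x)-\sum_{x\to y\text{ in }\Z\Delta}\ell(y)=w(x).
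\end{equation}
The module $X_0$ is a proper submodule of $M_0$, and $X_{c+1}$ is a proper
quotient of $M_c$. The other $X_t$ are summands of extensions of $M_t$ by
$M_{t-1}$. Hence
\begin{equation}\label{eq:S}
\ell(x_t)\leqslant m_{t-1}+m_t\quad(0\leqslant t\leqslant c+1),
\quad\text{strictly for $t=0$ and $t=c+1$.}
\end{equation}

\begin{lem}
Suppose that a chain begins at $x$, that a chain ends at $x'$, and that
$\k(\Z\Delta)(x,x')\neq0$. Then the two chains coincide and $c=0$.
\end{lem}

\begin{proof}
Since the shift is injective on $G$, one may identify $\Z\Delta$ with a
component of the preimage of $C$ in $\Gamma^{(0)}$. Then $\k(\Z\Delta)$ is
the quotient of $\k(\Gamma^{(0)})$ by the ideal generated by the other
vertices. Let $F$ be a well-behaved functor on $\Gamma^{(0)}$. Let $p$ be a
path from $x$ to $x'$ which is nonzero in $\k(\Z\Delta)$, and put
$f=F(p)\colon X\to X'$.

The morphism $f$ does not factor through a sum of modules of
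$\Gamma\setminus C$. Indeed, by \eqref{eq:cov} the factors could be lifted
modulo $\rad^\infty$, and the injectivity of \eqref{eq:cov} would place $p$
in the above ideal.

The chains give irreducible morphisms $\iota\colon X\to P$ and
$j\colon X'\to I$, with $P$ projective and $I$ injective. Since $\iota$ is a
monomorphism, $fj=\iota u$ for some $u\colon P\to I$. Suppose that $u$ is
not invertible. Complete $j$ to a right minimal almost split morphism
$(j,j')\colon X'\oplus E\to I$, and write $u=u_1j+u_2j'$. Then
$(f-\iota u_1,-\iota u_2)$ factors through the kernel of $(j,j')$, which is
$\tau I$ or $0$. So $f$ factors through a sum of modules of
$\Gamma\setminus C$, a contradiction.

Hence $u$ is invertible. Then $fj$ is irreducible, so $p$ is trivial. The
module $P\simeq I$ is projective-injective, so $c=0$ and only one arrow ends
at $P$. The chains therefore coincide.
\end{proof}

For $x$ in the $\tau$-orbit of $\Z\Delta$ labelled by $i\in\Delta$, put
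$a_j(i)=\dim\k(\Z\Delta)(x,\tau^{-j}x)$. These numbers are found by the
usual knitting. Recall that $\k(\Z\Delta)$ is the category of
indecomposables of the derived category of type $\Delta$ \cite{Ha}. The
suspension acts on objects as $\tau^{-b}$, with $b=9$ for $E_7$ and $b=15$
for $E_8$. So the function $\dim\k(\Z\Delta)(y,-)$ is additive on all meshes
except those ending at $y$ and at $\tau^{-b}y$, where the end terms exceed
the middle by $1$. Multiplying \eqref{eq:mesh} by this function and summing
gives, for these two types,
\begin{equation}\label{eq:H}
\ell(y)+\ell(\tau^{-b}y)=\sum_x\dim\k(\Z\Delta)(y,x)\,w(x).
\end{equation}

\subsection{Types $E_6$ and $E_7$}

Assume that $\tau^2\in G$. For $x$ in the orbit $i$, put
$L_i=\ell(x)+\ell(\tau x)$ and $W_i=w(x)+w(\tau x)$. By \eqref{eq:mesh},
$L=QW$, where $Q$ is the inverse of the Cartan matrix. The entries of $Q$
are positive. Since $L\neq0$, a chain exists. For a chain on the orbit $i$,
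adding the inequalities \eqref{eq:S} gives
\[
2W_i\geqslant2\sum_tm_t>L_i\geqslant Q_{ii}W_i .
\]
The diagonal of $Q$ is $\frac43,\frac{10}3,6,\frac{10}3,\frac43,2$ for
$E_6$, and $2,6,12,\frac{15}2,4,\frac32,\frac72$ for $E_7$. So $i$ is the
end of a longest arm.

For $E_7$ one has $a_0(i)=a_4(i)=a_8(i)=1$. Then \eqref{eq:H} gives
$L_i\geqslant3m_t$ for all $t$. But
$L_i=\ell(x_0)+\ell(x_1)<2m_0+m_1$ by \eqref{eq:S}, a contradiction.

For $E_6$, let $i'$ be the end of the other long arm. From
$2W_i>L_i\geqslant\frac43W_i+\frac23W_{i'}$ follows $W_i>W_{i'}$. A chain on
$i'$ would give the reverse inequality, so all chains lie on $i$. Now
$a_0(i)=a_3(i)=1$. Every vertex of this orbit is equivalent under
$\langle\tau^2\rangle$ to $x_0$ or to $\tau^{-3}x_0$. By \ref{ss:chains},
there is a single chain up to $\langle\tau^2\rangle$, and it has $c=0$. Thus
$\Gamma=C\cup\{M_0\}$ is finite and has one projective. By Auslander's
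theorem, it is the Auslander-Reiten quiver of a representation-finite block
with one simple module. Such a block is Morita equivalent to a truncated
polynomial ring in one variable, whose periodic part has type $A$. This is
a contradiction.

\subsection{Type $E_8$}

Assume that $\tau^8\in G$. Label $E_8$ by a path $1,2,\ldots,7$ and a vertex
$8$ joined to $5$. One has $a_j=a_{14-j}$ and $a_0=1$. The number $a_j(1)$
is nonzero exactly for $j=0,5,9,14$, and
\[
\begin{array}{c|ccccccc}
i&2&3&4&5&6&7&8\\\hline
a_5(i)=a_9(i)&2&3&4&6&3&1&2\\
a_6(i)=a_8(i)&1&2&4&6&3&1&1
\end{array}
\]

\emph{Step 1: all chains lie on the orbit $1$.} Take a chain on an orbit
$i\neq1$. Apply \ref{ss:chains} to it and to its translate by $\tau^{-8}$.
Since $a_8(i)$ and $a_9(i)$ are nonzero, $c\geqslant2$. Now use \eqref{eq:H}
with $y=x_{t+1}$, keeping the terms $x=\tau^{-j}y$ for $j=0,5,6,8,9,14$.
This gives
\[
\ell(x_t)+\ell(x_{t+1})\geqslant m_{t-2}+2m_{t-1}+2m_{t+1}+m_{t+2}.
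\]
For $t=0,1,2$, comparison with \eqref{eq:S} yields
\[
2m_0>m_1+m_2,\qquad2m_1\geqslant m_0+m_2,\qquad2m_2\geqslant m_0+m_1 .
\]
The sum of these inequalities is absurd.

\smallskip
\emph{Step 2: the lengths.} From now on, consider vertices and chains modulo
$\tau^8$. Write $y_t=\tau^{-t}y_0$, with $t\in\Z/8\Z$, for the vertices of
the orbit $1$. Give $y_t$ the coordinate $2t-1$ and put $w_t=w(y_t)$. In
$\Z[q]/(q^{16}-1)$, put $\omega=\sum w_tq^{2t}$ and $[j]=q^j+q^{-j}$. Let
$\lambda_i$ be the sum of the $\ell(x)q^{\text{coordinate of }x}$ over the
orbit $i$. Equation \eqref{eq:mesh} becomes
\[
[1]\lambda_i-\sum_{j\text{ adjacent to }i}\lambda_j=
\begin{cases}\omega&\text{if }i=1,\\0&\text{otherwise.}\end{cases}
\]
The eigenvalues of the adjacency matrix of $E_8$ are the $\zeta+\zeta^{-1}$
with $\zeta$ a primitive $60$th root of unity. So this system has at most one
solution. Substitution shows that $(\lambda_1,\ldots,\lambda_8)$ is $\omega$
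times
\begin{multline*}
\bigl(\,[3],\ \ [4]+[2]-1,\ \ [5]+[3],\ \ [6]+[4]+1,\\
[7]+[5]+[1],\ \ [8]+[2],\ \ [7]-[5]+[3],\ \ [6]+1\,\bigr).
\end{multline*}
The formula for $\lambda_1$, and the positivity of the coefficients of $q^5$
and $q^3$ in $\lambda_7$, give
\begin{gather}
\ell(y_t)=w_{t-2}+w_{t+1},\label{eq:l1}\\
w_1+w_4+w_6+w_7>w_0+w_5,\qquad w_0+w_3+w_5+w_6>w_4+w_7.\label{eq:l7}
\end{gather}

\smallskip
\emph{Step 3: every chain has $c\in\{0,2,4\}$.} Suppose that a chain begins
at $y_s$ and that a chain ends at $y_e$. Unless they coincide and $c=0$,
\ref{ss:chains} gives
\begin{equation}\label{eq:O}
e-s\in\{2,3,4,7\}\pmod 8 .
\end{equation}
This excludes $c=1$ and $c=5$. If $c\geqslant6$, adding the inequalities
\eqref{eq:S} gives
\[
2\sum_tm_t>\sum_{t\in\Z/8\Z}\ell(y_t)=2\sum_{t\in\Z/8\Z}w_t,
\]
which is impossible. If $c=3$, then \eqref{eq:S} for $t=0,2,4$ and
\eqref{eq:l1} give $m_0>m_1$, $m_1+m_2\geqslant m_0+m_3$ and $m_3>m_2$. This
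is impossible too.

\smallskip
\emph{Step 4: there is exactly one chain, and it has $c=4$.} Consider a
chain occupying the interval of positions $[s,e]$, where $e=s+c$. Insert
\eqref{eq:l1} in \eqref{eq:S}. Add the inequalities with $t$ even, and
separately those with $t$ odd, and cancel the weights of the chain itself.
The two sums show the following.
\begin{itemize}
\item The last weight $m_c$ exceeds every weight which another chain puts on
a position in $[s,e-1]\cup\{s-2,e+1\}$.
\item The first weight $m_0$ exceeds every weight which another chain puts on
a position in $[s+1,e]\cup\{s-1,e+2\}$.
\end{itemize}

Suppose that some chain has $c=4$, say on $[0,4]$. By \eqref{eq:O} and
Step~3, a second chain would occupy one of
\[
[0,2],\quad[0,4],\quad[2,2],\quad[2,4],\quad[5,7],\quad[1,3].
\]
Let $m'$ be its first weight. In the first five cases $m_4>m'>m_4$, and in
the last one $m_0>m'>m_0$. So there is no second chain.

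Suppose that the largest value of $c$ is $2$, attained on $[0,2]$. By
\eqref{eq:O}, another chain occupies $[0,2]$, $[3,3]$ or $[7,7]$. The second
case gives $m_2>m'>m_2$ and the third gives $m_0>m'>m_0$. So all weights lie
in $[0,2]$, and $\ell(y_5)=0$ by \eqref{eq:l1}. This is absurd.

Suppose that no chain has $c>0$. By \eqref{eq:O}, the positions of distinct
chains differ by $4$. So one may assume that all weights lie in $\{0,4\}$.
Then $\ell(y_1)=0$, which is absurd.

\smallskip
\emph{Step 5: the remaining case.} Let the chain occupy $[0,4]$. By
\eqref{eq:l1}, the lengths of $X_0,\ldots,X_5$ are
\[
m_1,\quad m_2,\quad m_0+m_3,\quad m_1+m_4,\quad m_2,\quad m_3 .
\]
Thus $m_1<m_0$ and $m_3<m_4$. For $1\leqslant t\leqslant4$, write
$X_t\oplus Y_t$ for the middle term of the almost split sequence from
$M_{t-1}$ to $M_t$. Then
\begin{align*}
\ell(Y_1)&=m_0+m_1-m_2,&\ell(Y_2)&=m_1+m_2-m_0-m_3,\\
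\ell(Y_4)&=m_3+m_4-m_2,&\ell(Y_3)&=m_2+m_3-m_1-m_4 .
\end{align*}
From $\ell(Y_1)+\ell(Y_4)\geqslant0$ follows $m_2<m_0+m_4$.

Let $N$ be an indecomposable summand of $Y_2$. There is an arrow $N\to M_2$,
and $\ell(N)\leqslant\ell(Y_2)<m_2$. So $N$ is not injective, and
$\tau^{-1}N$ is a summand of $Y_3$. Therefore
\[
m_2\leqslant\ell(N)+\ell(\tau^{-1}N)\leqslant\ell(Y_2)+\ell(Y_3)
=2m_2-m_0-m_4,
\]
a contradiction. So $Y_2=0$, and dually $Y_3=0$. This means that
$m_0-m_2=m_1-m_3=m_2-m_4$.

Up to duality, assume that $m_4\leqslant m_2$. Let $N$ be an indecomposable
summand of $Y_4$. There is an arrow $M_3\to N$, and
$\ell(N)\leqslant\ell(Y_4)\leqslant m_3$. So $N$ is not projective, and
$\tau N$ is a summand of $Y_3=0$, which is absurd. Hence $Y_4=0$ and
$m_2=m_3+m_4$. It follows that $m_0=m_1+m_4$, contradicting \eqref{eq:l7}.
The proposition is proved.\qed

\section{Obstructions in finite degree}\label{s:tr}

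\subsection{Traces and their supports}\label{ss:supp}

Let $n\geqslant3$. The operator $\partial$ of \eqref{eq:corr} induces a
linear map, independent of the lifting,
\[
\partial_n\colon\prod_{x\to y}\Hom_{\kappa_x\text{-}\kappa_y}
\bigl(M(x,y),\mathcal G_{n-1}(x,y)\bigr)\longrightarrow
\prod_z\mathcal G_n(\tau z,z)^c .
\]
The products run over the arrows and the non-projective vertices of $\wG$. A
\emph{trace of degree $n$} on $\wG$ is a finitely supported linear form
$t=(t_z)$ which vanishes on the image of $\partial_n$.

By \ref{ss:rem}, the bimodules $\gamma_z\kappa_z$ make up the kernel of the
multiplication $\mathcal G_1\otimes_{\mathcal G_0}\mathcal G_1\to\mathcal
G_2$. So $\partial_n$ is defined in terms of the $\mathcal G_i$ and of
bimodule maps. This description is compatible with extension of scalars and
with Morita equivalence. Hence, in the notation of \ref{ss:ext}, extending
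the space of traces on $\wG$ to $\overline\k$ gives the space of traces on
$\wG'$. All proofs in this section may therefore assume that $\k$ is
algebraically closed.

In that case $\mathcal G_n(\tau z,z)$ is spanned by the paths of length $n$
in $\Gamma$ from $\pi\tau z$ to $\pi z$. Let $\alpha\colon y\to z$ be an
arrow of $\wG$, with $z$ non-projective, and denote its image in $\Gamma$ by
$\alpha$ too. Let $p$ be a path of length $n-1$ from $\pi\tau z$ to $\pi y$.
Take $\delta(\sigma\alpha)=p$, and $\delta=0$ on the other arrows of $\wG$.
Then $t(\partial_n\delta)=0$ reads
\begin{equation}\label{eq:rot}
t_z(p\,\alpha)=-t_y(\tau(\alpha)\,p),
\end{equation}
where the right hand side is zero if $y$ is projective. Applying
\eqref{eq:rot} will be called \emph{rotation}. Recall also that parallel
paths are equal up to sign in $\k(\Z A_m)$, for $m\leqslant\infty$.

\begin{lem}
A trace is supported on the finite periodic components of $\wG$. If $\k$ is
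algebraically closed and $t_z(p)\neq0$, then the path $p$ lies in a finite
periodic component of $\Gamma$.
\end{lem}

\begin{proof}
Let $t_z(p)\neq0$. Repeated rotation produces an infinite path
$\cdots\to z_2\to z_1\to z$ in the support of $t$. Its image in $\Gamma$ is
$\cdots\tau^2(p)\,\tau(p)\,p$. Since the support is finite, all vertices of
$p$ are periodic. So $p$ lies in a periodic component $C=\Z\Delta/G$. This
applies to every path on which $t_z$ is nonzero, so $t_z$ factors through
$\k(C)$.

Suppose that $C$ is a tube. The two ends of $p$ lie in the same row. If this
row is not the mouth, then $p$ equals, up to sign, a path whose last arrow
comes from the row below. Rotation moves the support down one row. At the
mouth, $p$ is zero in $\k(C)$, a contradiction.

So $C$ is finite. The component of $\pi^{-1}(C)$ containing $z$ is
$\Z\Delta/H$ for a subgroup $H$ of $G$. It has an oriented cycle, since the
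$z_i$ repeat. Thus $H\neq1$, and $\Z\Delta/H$ is a finite periodic
component of $\wG$.
\end{proof}

\subsection{Characteristic different from two}\label{ss:odd}

Let $\Pi$ be the preprojective algebra of a Dynkin diagram $\Delta$, graded
by path length. Schedler \cite[Thm.~13.1.1]{Sch}, refining \cite{MOV},
computed $\Pi/[\Pi,\Pi]$ over $\Z$. Its part of positive degree is finite.
Its torsion of odd order occurs only in the following degrees:
\begin{equation}\label{eq:sch}
\begin{array}{ll}
\text{$3$-torsion:}&\text{degree $6$ for $E_6,E_7,E_8$, and degree $18$ for
$E_8$;}\\
\text{$5$-torsion:}&\text{degree $10$ for $E_8$.}
\end{array}
\end{equation}

\begin{prop}
If $\mathrm{char}\,\k\neq2$, every trace of degree $n\geqslant3$ on $\Gamma$
is zero.
\end{prop}

\begin{proof}
By \ref{ss:supp}, suppose that $t$ is nonzero on a finite periodic component
$C=\Z\Delta/G$. A path of length $n$ in $C$ from $\tau z$ to $z$ lifts to a
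path in $\Z\Delta$ from some $x$ to $\theta x$. Here $\theta=\tau^{-1}g$,
and $g$ is the unique element of $G$ of shift $n-2$. Regard $t$ as a linear
form on each $\k(\Z\Delta)(x,\theta x)$. Then
\begin{equation}\label{eq:theta}
t(gp)=t(p)\quad\text{and}\quad t(\alpha\,p')=-t(p'\,\theta(\alpha))
\quad\text{for every arrow }\alpha .
\end{equation}
Let $\varphi$ be the automorphism of $\Delta$ induced by $\theta$.

\smallskip
\emph{Case 1: $n$ is odd.} Then $\varphi$ exchanges the two colours of
$\Delta$, so it is the reflection of some $A_{2m}$. Every path from $x$ to
$\theta x$ meets the two middle rows. After rotation it starts in one of
them. It then equals, up to sign, the zigzag path $p_x$ of length $n$ in
these two rows. By \eqref{eq:theta}, $t(p_x)$ changes sign when $x$ moves
one step along the zigzag. It is invariant under $g$, which moves $x$ by the
odd number $n-2$ of steps. Hence $t=0$.

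\smallskip
Assume now that $n=2d$, with $d\geqslant2$. Rotating $n$ times shows that
$t$ is invariant under $\theta$, hence under $\tau$. So $t$ descends to the
orbit algebra $\k(\Z\Delta)/\tau$. This is the algebra $\Pi$ over $\k$, for
a bipartite orientation of $\Delta$. For a path $p$ of length $n$ from $i$
to $\varphi(i)$, put $S(p)=\pm t(p)$, the sign being the colour of $i$. Put
$S=0$ on all other paths. Then \eqref{eq:theta} becomes
\begin{equation}\label{eq:tw}
S(ab)=S(b\,\varphi(a))\qquad(a,b\in\Pi).
\end{equation}

\emph{Case 2: $n$ is even and $\varphi=1$.} Then $S$ is a nonzero form on
$(\Pi/[\Pi,\Pi])_n$, and $g=\tau^{1-d}$. By \eqref{eq:sch}, either $\Delta$
has type $E$ and $\tau^2\in G$, or $\Delta=E_8$ and $G$ contains $\tau^4$ or
$\tau^8$. Section~\ref{s:E} excludes all these possibilities.

\smallskip
\emph{Case 3: $n$ is even and $\varphi\neq1$.} Then $\Delta$ is a star with
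two or three arms, whose centre $0$ is fixed by $\varphi$. It is enough to
show that $S$ vanishes on $e_0\Pi e_0$. Indeed, by \eqref{eq:tw}, $S$ then
factors through $\Pi/(e_0)$, the product of the preprojective algebras of
the arms. It is zero on the arms moved by $\varphi$. On the other arms it
vanishes on commutators, so it is zero by \eqref{eq:sch} for type $A$.

The algebra $e_0\Pi e_0$ is generated by the cycles $x,y$, or $x,y,z$, of
length two along the arms. Their sum is zero. The cycle along an arm with
$a-1$ vertices has $a$-th power zero. There are four possibilities.

\begin{enumerate}[(1)]
\item \emph{Type $A$.} Here $\varphi(x)=y=-x$, so $S(x^d)=-S(x^d)=0$.

\item \emph{Type $D_4$, with $\varphi$ of order $3$.} Say $\varphi(x)=y$.
From $x^2=y^2=(x+y)^2=0$, the words of length at least $2$ span $\k xy$.
Moreover $S(xy)=S(y^2)=0$.

\item \emph{Type $D$, with $\varphi$ exchanging $x$ and $y$.} Here
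$x^2=y^2=0$, so only the two alternating words of length $d$ matter. If $d$
is even, moving the first letter to the end by \eqref{eq:tw} creates a
square, so $S$ vanishes on both. If $d$ is odd, the same move shows that $S$
takes equal values on them. Their sum is $-z^d$. Write $z=\beta\beta^*$,
with $\beta$ the first arrow of the fixed arm. Then
$S(z^d)=S((\beta^*\beta)^d)$, and $\beta^*\beta$ is minus the next cycle of
length two on the arm, or is zero at its end. So $S(z^d)=0$, and $S$
vanishes on both words.

\item \emph{Type $E_6$.} Here $x^2=y^3=z^3=0$, and $\varphi$ exchanges $y$
and $z$. Put $v=y-z$. Then $x$ and $v$ generate, $\varphi(x)=x$,
$\varphi(v)=-v$, and the relations $(v\pm x)^3=0$ give
\[
xvx=-v^3,\qquad v^2x+vxv+xv^2=0 .
\]
It follows that $v^3x=0$ and $xv^2x=v^4$. By \eqref{eq:tw},
$S(v^d)=-S(v^d)=0$. Up to sign and cyclic permutation, any other word is
zero or has the form $xv^{c_1}\cdots xv^{c_r}$ with all $c_i\in\{1,2\}$. If
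$r\geqslant2$, this word is zero or a multiple of $v^d$. There remain $xv$
and $xv^2$. One has $S(xv)=S(vx)=-S(xv)$, so $S(xv)=0$. Finally
$S(xv^2)=S(v^2x)=-S(vxv)$, so the second relation gives $S(xv^2)=0$.
\qedhere
\end{enumerate}
\end{proof}

\subsection{Characteristic two}\label{ss:two}

\begin{lem}
Let $\mathrm{char}\,\k=2$. There is $n_0\geqslant2$ such that no
$\Gamma^{(N)}$ has a nonzero trace of degree greater than $n_0$. If $N$ is a
sufficiently large power of two, then every trace on $\Gamma^{(2N)}$
vanishes on the families $(d_z)$ pulled back from $\Gamma^{(N)}$.
\end{lem}

\begin{proof}
There are finitely many finite periodic components $C$, also after extension
of scalars. Each has Dynkin type, so $\k(C)$ vanishes in large degrees. By
\ref{ss:supp}, this gives $n_0$.

Let $\tau^r$ be the identity on all these components. Let $t$ be a trace of
degree $n\leqslant n_0$ on $\Gamma^{(2N)}$. Rotating $nr$ times gives
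$t_{(X,i)}=t_{(X,i-nr)}$. Take $N$ to be a power of two divisible by the
$2$-part of $nr$, for all $n\leqslant n_0$. Then $N$ is a multiple of $nr$
modulo $2N$, so $t_{(X,i)}=t_{(X,i+N)}$. In the value of $t$ on a pulled
back family, each term therefore occurs twice.
\end{proof}

\section{Well-behaved functors}\label{s:wb}

\subsection{Correction modulo the infinite radical}\label{ss:fin}

\begin{lem}
Let $F$ be a lifting on $\wG$ with defects in $\rad^n$, where
$n\geqslant3$.
\begin{enumerate}[(a)]
\item If all traces of degree $n$ vanish on the family of defects, then
there is a lifting with defects in $\rad^{n+1}$.
\item If all traces of degree at least $n$ are zero, then there is a lifting
with defects in $\rad^\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By linear compactness, the class of the family of defects lies in the
image of $\partial_n$. By semisimplicity, a preimage lifts to a correction
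$\delta$ with values in $\rad^{n-1}$. Take $\delta=0$ on the arrows $x\to y$
with $\mathcal G_{n-1}(x,y)=0$. Since $2n-2\geqslant n+1$, formula
\eqref{eq:corr} shows that $F-\delta$ has defects in $\rad^{n+1}$.

(b) Iterate (a). For a given arrow, $\mathcal G_m(x,y)=0$ for large $m$. So
each arrow is modified finitely often, and the limit is the required
lifting.
\end{proof}

\subsection{Correction inside the infinite radical}\label{ss:inf}

The next result holds for every covering and in every characteristic.

\begin{prop}
If $\wG$ has a lifting $F$ with defects in $\rad^\infty$, then there is a
well-behaved functor $\k(\wG)\to\ind\Gamma$.
\end{prop}

\begin{proof}
Take $K,T,U$ as in \ref{ss:part}. Write $K$ also for the direct sum of the
modules in $K$, and let $J$ be the radical of $\End_A(K)$. Consider the
ideals
\[
I_m=\Hom_A(-,K)\cdot J^m\cdot\rad^\infty(K,-)\qquad(m\geqslant0).
\]
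Since $\rad^\infty(K,K)\subseteq J$, one has $I_mI_m\subseteq I_{m+1}$. Also
$I_m=0$ for large $m$. It is therefore enough to 1) move all defects into
$I_0$, and 2) move them from $I_m$ into $I_{m+1}$. All corrections below
have values in $\rad^\infty$, so the defects stay in $\rad^\infty$.

\smallskip
1) Index the meshes by their starting vertices. In the mesh starting at $x$,
an arrow $y\to\tau^{-1}x$ is shared only with the mesh starting at $y$. An
arrow $x\to y$ is shared only with the mesh starting at $\tau y$, which is
an immediate predecessor of $x$. Vertices in one fibre of $\pi$ are not
adjacent, so the meshes of $\wG$ over one mesh of $\Gamma$ can be treated
simultaneously. Meshes starting over $T$ and over $U$ share no arrow. Meshes
starting over $K$ automatically have their defects in $I_0$.

By \ref{ss:part}(a), $U$ has no oriented cycle and is the union of finite
subsets $\emptyset=U_0\subseteq U_1\subseteq\cdots$ which are convex in $U$.
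Enumerate $U_{i+1}\setminus U_i$ as follows. First list the vertices
reachable from $U_i$ by a path in $U$, in an order compatible with the
arrows. Then list the other vertices, in an order opposite to the arrows. In
the resulting enumeration of $U$, each vertex $x$ has no earlier immediate
successor or no earlier immediate predecessor.

Treat the meshes in this order. In the first case, modify the arrows ending
over $\tau^{-1}x$. In the second case, modify the arrows starting over $x$.
By \eqref{eq:div} and \ref{ss:lift}, the defect can be made zero in either
case. Earlier meshes are not affected, and each arrow is modified at most
once.

For $x\in T$ and any irreducible $\rho\colon x\to x^+$, one has
\begin{equation}\label{eq:ray}
\rad^\infty(x,-)=\rho\cdot\rad^\infty(x^+,-)+I_0(x,-).
\end{equation}
This is proved by induction on $h(x)$. Complete $\rho$ to an almost split
sequence with maps $(\rho,\rho')\colon x\to x^+\oplus x^-$ and
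$(g,g')\colon x^+\oplus x^-\to\tau^{-1}x$. By \eqref{eq:div}, it suffices to
consider $\rho'\cdot\rad^\infty(x^-,-)$. If $x^-\in K$, this lies in $I_0$.
Otherwise apply the induction hypothesis to
$g'\colon x^-\to(x^-)^+$, and use $\rho'g'=-\rho g$.

Now treat the meshes over $T$ by increasing $h$. By \eqref{eq:ray} and
\ref{ss:lift}, the defect of a mesh starting over $x$ can be moved into
$I_0$ by modifying only the arrow over $x^+\to\tau^{-1}x$. The only other
mesh affected starts over $x^+$, and is treated later.

\smallskip
2) Suppose that all defects $d_z$ lie in $I_m$. By \eqref{eq:corr}, it
suffices to solve $\partial\delta=d$ with $\delta$ taking values in $I_m$.
By linear compactness, it suffices to solve the equations indexed by a
finite set $Z$ of vertices.

Let $V$ be the direct sum of the modules in the meshes ending in $Z$, and
let $J'$ be the radical of $\End_A(V)$. The spaces $J'^a\cdot I_m(V,V)$
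define subbimodules $H_a(x,y)\subseteq I_m(x,y)$ for the vertices $x,y$ of
these meshes. One has $H_0=I_m$, and $H_a=0$ for large $a$. The dual of
\eqref{eq:div} gives
\[
H_a(\tau z,z)=\sum_{y\to z}H_a(\tau z,y)\cdot F(M(y,z))\qquad(z\in Z).
\]
Suppose that $d_z\in H_a(\tau z,z)^c$ for all $z\in Z$. By \ref{ss:lift},
there is a correction $\delta$ with values in $H_a$, supported on the arrows
starting in $\tau Z$, such that $\sum\delta(u_i^*)F(u_i)=d_z$ for $z\in Z$.
Then
\[
d_z-(\partial\delta)_z=-\sum F(u_i^*)\delta(u_i)\in H_{a+1}(\tau z,z)^c
\qquad(z\in Z).
\]
Repeating this finitely many times solves the equations indexed by $Z$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(a) All traces on $\wG$ are zero by \ref{ss:supp}. Start with any lifting,
and apply \ref{ss:fin}(b) and \ref{ss:inf}.

(b) If $\mathrm{char}\,\k\neq2$, the same argument applies to $\wG=\Gamma$,
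by \ref{ss:odd}. Let $\mathrm{char}\,\k=2$, and start with a lifting on
$\Gamma^{(N)}$, where $N$ is a large power of two. Suppose that its defects
lie in $\rad^n$. Pull it back to $\Gamma^{(2N)}$. By \ref{ss:two} and
\ref{ss:fin}(a), this covering has a lifting with defects in $\rad^{n+1}$.
After finitely many doublings, the defects lie in $\rad^{n_0+1}$. Then
\ref{ss:fin}(b) and \ref{ss:inf} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The implication (ii)$\Rightarrow$(i) has just been proved.

Suppose that $\k$ is not perfect. Let $p$ be its characteristic, take
$a\in\k\setminus\k^p$, and put $A=\k[T]/((T^p-a)^2)$. Every
$u\in T+\rad\,A$ satisfies $u^p=T^p\neq a$. So $\End_A(A)\to\kappa_A$ has no
$\k$-algebra section. The component of $A$ thus has no well-behaved functor,
on any covering.

Suppose that $\k$ is perfect of characteristic two. Riedtmann found two
connected basic algebras, given by quivers with relations over
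$\mathbb F_2$, which over $\overline\k$ are representation-finite, have
isomorphic Auslander-Reiten quivers, and are not isomorphic (\cite{Ri2}; see
also \cite[2.1]{Bo}). Let $A_1$ and $A_2$ be these algebras over $\k$. They
are representation-finite by \ref{ss:ext}, so $\rad^\infty=0$ for both.

If (i) held, then by \eqref{eq:cov} each $\ind A_i$ would be isomorphic to
its associated graded category. The same would hold for
$\ind\overline A_i$, by \ref{ss:ext}. By \ref{ss:rem} and \ref{ss:per}, both
$\ind\overline A_i$ would then be the classical mesh category of the common
quiver. This gives $\overline A_1\simeq\overline A_2$, a contradiction.
\end{proof}

\section{Application to standard components and to compositions}
\label{s:app}

The consequences below are known once a well-behaved functor on $\Gamma$
itself is given; see \cite{CLT} and, over algebraically closed fields,
\cite{CC}. Theorems~\ref{thm1} and~\ref{thm2} supply that functor.

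\begin{prop}
Let $\Gamma$ be an Auslander-Reiten component of a finite-dimensional
algebra over a perfect field $\k$. Assume that $\mathrm{char}\,\k\neq2$, or
that $\Gamma$ has no finite periodic component.
\begin{enumerate}[(a)]
\item There is a subcategory $\mathcal S\simeq\k(\Gamma)$ of $\ind\Gamma$
such that $\Hom_A(X,Y)=\mathcal S(X,Y)\oplus\rad^\infty(X,Y)$ for all
$X,Y\in\Gamma$.
\item One can choose a complement of $\rad^2(X,Y)$ in $\rad(X,Y)$ for each
arrow $X\to Y$, in such a way that any sum of compositions of $n$ morphisms
from these complements is zero or lies outside $\rad^{n+1}$.
\item $\Gamma$ is standard if and only if it is generalized standard.
\end{enumerate}
In particular, every representation-finite algebra over a perfect field of
characteristic different from two is standard.
\end{prop}

\begin{proof}
Let $F\colon\k(\Gamma)\to\ind\Gamma$ be well-behaved. For (a), let
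$\mathcal S$ be its image and use \eqref{eq:cov}. For (b), take the
complements $F(M(X,Y))$ and use the injectivity of
$\k(\Gamma)_n\to\mathcal G_n$.

If $\Gamma$ is generalized standard, then $F$ is an isomorphism by (a). The
converse is Liu's result \cite{Li2}, and can be seen as follows. By
\eqref{eq:div}, the restriction of $\rad^n$ to $\ind\Gamma$ is the $n$-th
power of the radical of $\ind\Gamma$. In the graded category $\k(\Gamma)$,
these powers have zero intersection. The last statement follows because
$\rad^\infty=0$ for representation-finite algebras.
\end{proof}

\end{document}
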